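\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\tv}{\mathsf t}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
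\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\latt}[1]{\langle #1\rangle}

\begin{document}

\title[Antisymmetric Borcherds products and central $L$-values]
{Antisymmetric Borcherds products of weight 3 and central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gritsenko and Wang constructed an infinite series of antisymmetric paramodular
forms $F_\ba$ of weight $3$ as Borcherds products. We determine the span of
these products at every square-free level of the series. The operator
$F\mapsto\sum_\ba\latt{F,F_\ba}F_\ba$ acts on a Hecke eigenform by a multiple
of the central value $L(3,F\times f)$, where $f=\eta(\tau)^3\eta(7\tau)^3$. In
particular, a newform of such a level prime to $7$ is a linear combination of
the products if and only if this value is not zero.
\end{abstract}

\maketitle

\section{Introduction}

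Let $\Gamma_t<\Sp_2(\QQ)$ be the paramodular group of level $t$. The threefold
$\Gamma_t\backslash\HH_2$ parametrises $(1,t)$-polarised abelian surfaces, and
the cusp forms of weight $3$ are the canonical differential forms on its smooth
projective models. Let $\Gamma_t^+$ be the extension of $\Gamma_t$ by the Fricke
involution and $\Gamma_t^*$ the extension by all Atkin--Lehner involutions. The
latter group gives a moduli space of Kummer surfaces (see \cite{GH}). The forms
of weight $3$ for $\Gamma_t^+$ are called {\bf antisymmetric}. None of them is a
Gritsenko lift.

Six antisymmetric Borcherds products of weight $3$ were found by Gritsenko, Poor
and Yuen \cite{GPY}. Gritsenko and Wang \cite[Theorem 2.1]{GW} obtained an
infinite series $F_\ba$, $\ba\in\ZZ^6$, by restricting a reflective modular form
$\Phi$ on $\Orth(2,8)$ due to Scheithauer \cite{Sch}. They showed that $F_\ba$
is a cusp form when its level is square-free. Sun, Wang and Williams \cite{SWW}
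derived further series from other reflective forms. In a different direction,
Dummigan, Pacetti, Rama and Tornar\'ia \cite{DPRT} related paramodular forms to
definite quinary lattices. This led to the tables of \cite{ALRTV} and to
Ibukiyama's formula \cite{Ib} for $\dim S_3(\Gamma_p^+)$ at prime level. These
results give dimensions and Hecke eigenvalues, but they do not say which forms
come from the Borcherds products.

In this paper we answer that question for the series $F_\ba$ at all its
square-free levels (see Theorem \ref{th:main} in \S\ref{sec:main}). For a newform
$F$ of such a level $t$ prime to $7$ the answer is the identity
$$
\sum_{\ba}\latt{F,F_\ba}\,F_\ba=\frac Ct\,L(3,F\times f)\,F,
\qquad f=\eta(\tau)^3\eta(7\tau)^3,
$$
with an absolute constant $C>0$. Thus $F$ is a linear combination of the
products exactly when the central value does not vanish. We also show that
$F_\ba$ is a cusp form at every level not divisible by $49$.

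In \S\ref{sec:appl} we give three applications. At a prime level of the series
the number of products equals $\dim S_3(\Gamma_p^+)$. At a large square-free
level at least $t^{3/2-\epsilon}$ of them are linearly independent. Both
questions of \cite{GW} about level $152$ have a positive answer. We do not prove
that the products form a basis at every prime level of the series. We show that
this is equivalent to the non-vanishing of all the central values in question.

The proof compares the restrictions of $\Phi$ to $\Orth(2,4)$ with a Klingen
Eisenstein series (see \S\ref{sec:SW}). The boundary values are computed by
means of an identity for the Barnes--Craig lattice (see \S\ref{sec:BC}). The
$L$-function enters in \S\ref{sec:RS} through Furusawa's integral \cite{Fu},
which we evaluate at paramodular level. Our models are Gross's formula \cite{Gr}
for central values and Ikeda's use \cite{Ik} of a restricted modular form as a
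kernel function. Relations between singular weight, Kneser neighbours and
Eisenstein series were found for unimodular lattices by M\"uller and Scheithauer
\cite{MS}.

\section{Hecke eigenforms and the main theorem}\label{sec:main}

We use the notation of \cite[\S 2]{GW} for paramodular and Jacobi forms. We write
$$
F(Z)=\sum_{T=(n,r,m)}a_F(T)q^n\zeta^r\xi^{tm},\qquad D(T)=r^2-4tnm,
$$
and $\latt{F,G}=\int_{\Gamma_t\backslash\HH_2}F\overline G\,dX\,dY$ for the
Petersson product in weight $3$. Put $\chi=\left(\frac{\cdot}{7}\right)$. For
$\ba\in\ZZ^6$ let
$$
\Theta_\ba=\eta^{-15}\prod_{1\le i\le j\le6}\vartheta_{a_i+\dots+a_j},\qquad
N(\ba)=\frac12\sum_{1\le i\le j\le6}(a_i+\dots+a_j)^2 .
$$
The Borcherds product $F_\ba\in M_3(\Gamma^+_{N(\ba)})$ of \cite{GW} has leading
Fourier--Jacobi coefficient $\Theta_\ba$. We put $F_\ba=0$ if $\Theta_\ba=0$.
Since $N(\ba)\equiv3(a_1+2a_2+\dots+6a_6)^2\bmod7$, only levels $t$ with
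$\chi(t)\ne1$ occur. Let $\cP_t$ be the span of the $F_\ba$ with $N(\ba)=t$.

The space $S_3(\Gamma_1(7))$ is spanned by the newform
$f=\eta(\tau)^3\eta(7\tau)^3=\sum a_f(n)q^n$. It has character $\chi$ and complex
multiplication by $\QQ(\sqrt{-7})$. We write
$$
1-a_f(p)X+\chi(p)p^2X^2=(1-\alpha_pX)(1-\beta_pX).
$$

Let $t$ be square-free. By an \emph{eigenform} we mean a non-zero
$F\in S_3(\Gamma_t^+)$ which generates an irreducible automorphic representation
$\otimes\pi_p$ and satisfies $F|V_p=\varepsilon_pF$ for the Atkin--Lehner
involutions $V_p$, $p\mid t$. Eigenforms span $S_3(\Gamma_t^+)$. A prime $p\mid t$
is \emph{old} for $F$ if $\pi_p$ is spherical and \emph{new} otherwise. A
\emph{newform} is an eigenform without old primes. Let $P_p(X)$ be the spinor
Euler polynomial of $\pi_p$. It has degree $4$ and leading coefficient $p^6$ if
$\pi_p$ is spherical. At a new prime
\begin{equation}\label{eq:Pnew}
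P_p(X)=(1+\varepsilon_ppX)\bigl(1-(\lambda_p+\varepsilon_p(p+1))X+p^3X^2\bigr),
\end{equation}
where $\lambda_p$ is the eigenvalue of $T(p)=T_{0,1}$ (see \cite{RS}). We define
\begin{align*}
L(s,F\times f)&=\prod_pP_p(\alpha_pp^{-s})^{-1}P_p(\beta_pp^{-s})^{-1},\\
L^*(s,F\times f)&=L(s,F\times f)\prod_{p\ \mathrm{old}}
(1+\varepsilon_p\alpha_pp^{2-s})(1+\varepsilon_p\beta_pp^{2-s}).
\end{align*}
The centre of the critical strip is $s=3$. Finally, put $\delta(F)=1$ if
$7\nmid t$ and $\delta(F)=\frac12(1+\chi(t/7)\varepsilon_7)$ if $7\mid t$.

\begin{theorem}\label{th:main}
{\rm(1)} If $49\nmid N(\ba)$, then $F_\ba$ is a cusp form.

{\rm(2)} There is an absolute constant $C>0$ with the following property. Let $t$
be square-free with $\chi(t)\neq1$, and let $F\in S_3(\Gamma_t^+)$ be an
eigenform. Then $L^*(s,F\times f)$ is regular at $s=3$, and
\begin{equation}\label{eq:main}
\sum_{N(\ba)=t}\latt{F,F_\ba}\,F_\ba=\frac{C\,\delta(F)}{t}\,L^*(3,F\times f)\,F .
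\end{equation}
Consequently $\cP_t$ is spanned by the eigenforms with
$\delta(F)L^*(3,F\times f)\ne0$, and all other eigenforms are orthogonal to
$\cP_t$.
\end{theorem}

The condition in (1) cannot be omitted, because the product of level $98$ is not
a cusp form (see \cite{GW}). At $s=3$ the factor of an old prime equals
$1+\chi(p)+\varepsilon_pa_f(p)/p$. It is positive if $\chi(p)=1$ and zero if
$\chi(p)=-1$.

\section{Scheithauer's form and its pull-backs}\label{sec:Phi}

We write $Q(x)=(x,x)/2$, and a subscript $p$ denotes the completion of a lattice
or a space. A tilde marks the subgroup of an orthogonal group which acts trivially
on the discriminant group. Modular forms are functions of degree $-3$ on the
affine cone, as in \cite[\S3]{GW}. Embeddings of indefinite lattices are isometric
and respect the chosen components of the domains. For isotropic $z$ and
$y\in z^\perp/z$ we denote the Eichler transvection by $\tv(z,y)$.

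Let $M=2U\oplus A_6^\vee(-7)$ and $V=M\otimes\QQ$. The \emph{roots} are the vectors
of $M$ with $Q=-1$ and the vectors of $M^\vee$ with $Q=-1/7$. By
\cite[Theorem 10.3]{Sch} and \cite[Theorem 5.1]{GW} there is a Borcherds product
$\Phi$ of weight $3$ and character $\det$ for $\widetilde\Orth^+(M)$ whose divisor
is the sum of the mirrors of the roots. Its weight is singular. Hence its Fourier
expansion at any zero-dimensional cusp is supported on isotropic vectors (see
\cite[\S3]{Bo}).

For an embedding $j$ into $M$ we put $\Phi_j=\Phi\circ j$. Let
$L=2U\oplus\latt{-2t}$. Then $\Gamma_t/\{\pm1\}\cong\widetilde\SO^+(L)$ and
$\Gamma_t^*/\{\pm1\}\cong\SO^+(L)$ (see \cite{GH}). Antisymmetric forms are forms
with character $\det$ for $\widetilde\Orth^+(L)$. We have $F_\ba=\Phi_{j_\ba}$,
where $j_\ba:L\to M$ is the identity on $2U$ and sends the generator $r_0$ of
$\latt{-2t}$ to $v_\ba=\sum a_iw_i$. Here the $w_i$ are the fundamental weights of
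$A_6$.

Let $B$ be the Barnes--Craig lattice $A_6^{(2)}$. It is an ideal of $\ZZ[\zeta_7]$
with a trace form, of level $7$ and determinant $7^3$. Its genus contains $B_1=B$,
the sum $B_2$ of three copies of $x^2+xy+2y^2$, and an even overlattice $B_3$ of
$A_3\oplus A_3(7)$ of index $4$. These lattices have $0$, $6$, $12$ vectors with
$Q=1$, and their orthogonal groups have orders $672$, $384$, $1152$. There are no
other classes, since the mass of the genus is $5/1008$.

\subsection{Boundary values}
For an isotropic plane $J\subset V$ let $\Phi|_J$ be the value of $\Phi$ at the
corresponding one-dimensional cusp. A \emph{frame} of $J$ is a basis $(e,\rho)$ of
$J\cap M^\vee$ with $e\in M$, $\rho\notin M$ and $(\rho,Z)/(e,Z)\in\HH$. We put
$$
f_{e,\rho}(Z)=(e,Z)^{-3}f\bigl((\rho,Z)/(e,Z)\bigr),
$$
and we denote by $c(e,\rho)$ the Fourier coefficient of $\Phi$ of index $\rho$ at
the cusp $e$.

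\begin{lemma}\label{lem:bd}
{\rm(1)} We have $\Phi|_J=0$ unless $(J^\perp\cap M)/(J\cap M)\cong B(-1)$. The
planes of this type have frames, these frames form one $\Orth^+(M)$-orbit, and
$\Phi|_J=c(e,\rho)f_{e,\rho}$ with $c(e,\rho)=\pm1$.

{\rm(2)} The character of $\Phi$ on $\Orth^+(M)$ is $\nu=\det\cdot\nu_7$. Here
$\nu_7$ is the character of $\Orth(M^\vee/M)$ with value $\chi(-7Q(y))$ on the
reflection in $y$.
\end{lemma}

\begin{proof}
By the Koecher principle $\Phi$ has a character $\nu$ on $\Orth^+(M)$. It equals
$-1$ on reflections in roots. The quotient $\nu_7=\nu/\det$ is a character of
$\Orth(M^\vee/M)\cong\Orth_5(\FF_7)$, so $\nu^2=1$.

As $M$ has prime level, $M=M_0\oplus B'(-1)$, where $J\subset M_0\otimes\QQ$ and
$M_0$ is $2U$, $U\oplus U(7)$ or $2U(7)$. Accordingly $B'$ is $A_6^\vee(7)$, one of
the $B_i$, or $A_6$. Unless $B'\cong B$, some root is orthogonal to $J$, and
$\Phi|_J=0$. If $B'\cong B$, every frame extends to a decomposition
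\begin{equation}\label{eq:split}
M=\latt{e,e^*}\oplus\latt{7\rho,\rho^*}\oplus B(-1)
\end{equation}
with isotropic $e^*,\rho^*$ and $(e,e^*)=(\rho,\rho^*)=1$. This gives the
transitivity. The group $\Gamma_0(7)$ acts on $M_0$ preserving $J$, and
$\Gamma_1(7)$ lies in $\widetilde\SO^+(M)$. Each of $e$ and $\rho$ is orthogonal to
a root. Hence $\Phi|_J$ is a cusp form for $\Gamma_1(7)$, that is, a multiple of
$f_{e,\rho}$. The multiple is $\pm1$ because the leading coefficient of the
Borcherds product is $1$.

The character $\nu_7$ is trivial on reflections in roots with $Q=-1/7$. It is not
trivial on $\Gamma_0(7)$, since $f$ has character $\chi$. This determines it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(1)}]
Suppose that $F_\ba$ is not a cusp form. By Lemma \ref{lem:bd} there is an
isotropic vector $u+cv_\ba\in M^\vee\setminus M$ with $u\in2U$ and $c\in\QQ$. The
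denominator of $c$ is divisible by $7$, and $c^2N(\ba)=Q(u)$ is an integer. Hence
$49\mid N(\ba)$.
\end{proof}

\subsection{Neighbours}
We regard $\nu=\det\cdot\nu_7$ as a character of $\Orth(M_7)$. Let $\cM$ be the set
of even lattices $M'\subset V$ which equal $M$ at $7$ and are unimodular elsewhere.
The genus of $M$ has one class, so $M'=gM$ with $g\in\Orth^+(V)$. The form
$\Phi_{M'}=\nu(g)\,\Phi\circ g^{-1}$ does not depend on $g$. Let $U_J$ be the
unipotent radical of the stabiliser of $J$. Strong approximation for $U_J$ gives
\begin{equation}\label{eq:unip}
\Phi_{uM'}|_J=\Phi_{M'}|_J\qquad\text{for }u\in U_J(\QQ_p),\ p\ne7 .
\end{equation}
Let $\mathbf e_p$ be the standard character of $\QQ_p/\ZZ_p$.

\begin{lemma}\label{lem:sing}
Let $p\neq7$, let $z\in V_p$ be isotropic, let $\Lambda$ be a lattice in
$z^\perp/z$, and suppose that $Q$ has no zero on the coset $\xi+\Lambda^\vee$. Then
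$\int_\Lambda\Phi_{\tv(z,y)M'}\,\mathbf e_p((\xi,y))\,dy=0$ for all $M'\in\cM$.
\end{lemma}

\begin{proof}
The integral is a finite sum. After moving the data by an isometry close to $1$, we
may assume that $z\in V$. We can then choose rational representatives $y$ with
$\tv(z,y)\in\widetilde\SO(M'_{p'})$ for all $p'\ne p$. The forms
$\Phi_{\tv(z,y)M'}$ become translates of $\Phi_{M'}$ in the tube domain at $z$. The
sum retains only Fourier coefficients with index in $\pm\xi+\Lambda^\vee$, and
these vanish.
\end{proof}

For an isotropic line $\ell\subset M/pM$ let $M_\ell$ be the Kneser neighbour.

\begin{lemma}\label{lem:W}
Let $p\nmid14$, and let $Y\subset M/pM$ be a subspace of dimension $d$. Then
$$
\sum_{\ell\subset Y}\Phi_{M_\ell}
=\chi(p)p^{d-5}\sum_{\ell\subset Y^\perp}\Phi_{M_\ell}+c_{p,d}\,\Phi
$$
with a real constant $c_{p,d}$. The same identity holds for every $M'\in\cM$.
\end{lemma}

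\begin{proof}
The sum of all $\Phi_{M_\ell}$ has character $\nu$, so it vanishes on the mirrors
and equals $\lambda\Phi$. The number $\lambda$ is real because $\Phi$ has real
Fourier coefficients. Define $h$ on $M/pM$ by $h(x)=\Phi_{M_{\latt x}}$ for
isotropic $x\ne0$ and $h(x)=0$ otherwise. Let $\hat h$ be its Fourier transform.

Let $z\neq0$ be isotropic modulo $p$. The transvections $\tv(z,y)$ permute the
isotropic $x$ with $(x,z)=b\ne0$ simply transitively. By Lemma \ref{lem:sing} these
$x$ contribute nothing to $\hat h(\xi)$ if $\xi\perp z$ and $Q(\xi)\ne0$. Therefore
$\hat h(\xi+z)=\hat h(\xi)$. In other words, $\hat h(\xi)=\hat h(\xi')$ whenever
$Q(\xi)=Q(\xi')=c\ne0$ and $(\xi,\xi')=2c$. Such steps connect the quadric $Q=c$,
so $\hat h$ is constant on it. The constant does not depend on $c\neq0$. Indeed,
the sum of $\mathbf e_p((x,\xi)/p)$ over this quadric is independent of $c$ for
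isotropic $x$, because the dimension is even.

Hence we can change $h(0)$ so that both $h$ and $\hat h$ are supported on $Q=0$.
Then $h$ is fixed by both unipotent subgroups of $\SL_2(\FF_p)$ in the Weil
representation. So it is invariant, and $\hat h=\chi(p)p^5h$. Evaluation at $0$
shows that $h(0)$ is a rational multiple of $\lambda\Phi$. Poisson summation over
$Y$ gives the result.
\end{proof}

Let $R\supset2U$ be an even lattice of signature $(2,3)$ or $(2,4)$, and let
$p\nmid14\det R$. On forms for $\widetilde\SO^+(R)$ we have the Hecke operators
$T_{p,k}G=\sum G\circ g^{-1}$, $k\le3$. Here $gR$ runs over the
$(\ZZ/p)^k$-neighbours of $R$, and $g\in\SO^+(R\otimes\QQ)$ lies in
$\widetilde\SO(R_{p'})$ for $p'\ne p$. These operators generate the spherical Hecke
algebra of the full orthogonal group at $p$. For $R=L$ we have $T_{p,1}=T(p)$.

Let $\cX$ be a set of embeddings $R\to M$ defined by an $\Orth(M_7)$-invariant
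condition at $7$. We write $\sum'$ for the sum over the $\Orth^+(M)$-orbits in
$\cX$, each weighted by the inverse of the order of its stabiliser.

\begin{proposition}\label{prop:bal}
For $\mathsf T=T_{p,k}$ we have
$$
{\sum}'\,(\mathsf T\Phi_j)(Z)\,\overline{\Phi_j(Z')}
={\sum}'\,\Phi_j(Z)\,\overline{(\mathsf T\Phi_j)(Z')}.
$$
\end{proposition}

\begin{proof}
Fix $j$ and put $K=j(R)^\perp$, so that $M/pM=\bar R\oplus\bar K$. A
$(\ZZ/p)^k$-neighbour $M'$ of $M$ \emph{belongs to} the image $X$ of $pM'$ in
$M/pM$, which is isotropic of dimension $k$. Let $h(X)$ be the sum of the
$\Phi_{M'}$ with $M'$ belonging to $X$. Let $S_{a,b}$ be the sum of
$h(X_1\oplus X_2)$ over all isotropic $X_1\subset\bar R$ and $X_2\subset\bar K$ of
dimensions $a$ and $b$. Extending $g$ by the identity on $K$, we see that
$T_{p,k}\Phi_j=S_{k,0}\circ j$.

Let $M'$ belong to $X$, and let $X'$ be the image of $pM$ in $M'/pM'$. Then $X'$ is
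dual to $X$ and $X'^\perp/X'=X^\perp/X$. If $\ell\subset X'$, then $M'_\ell$ belongs
to the hyperplane of $X$ defined by $\ell$. For any other isotropic
$\ell\subset X'^\perp$ it belongs to $X+\ell$. We apply Lemma \ref{lem:W} to $M'$
and sum over $M'$. The principal congruence subgroup of level $p$ in $\Orth(M_p)$
is transitive on the lattices belonging to a given subspace. For
$X\subset Y\subset X^\perp$ we therefore get
\begin{equation}\label{eq:step}
\sum_{X\subset X^+\subset Y}h(X^+)
=c_1\sum_{X\subset X^+\subset Y^\perp}h(X^+)+c_2h(X)+c_3\sum_{X^-\subset X}h(X^-).
\end{equation}
Here $X^\pm$ is isotropic of dimension $\dim X\pm1$, and the real numbers $c_i$
depend only on $p$ and the dimensions.

We claim that every $S_{a,b}$ with $a+b\le3$ is a real combination of the
$S_{0,b'}$, with coefficients independent of $j$. For $S_{1,0}$ take $X=0$ and
$Y=\bar R$. Next take $X=0$ and $Y=\latt z\oplus\bar K$, and sum over isotropic
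$z\in\bar R$. This gives the same assertion for the sum $S'$ of all $h(\latt{z+w})$
with non-zero isotropic $z\in\bar R$ and $w\in\bar K$. Finally take
$X=X_1\oplus X_2$ and $Y=(X_1^\perp\cap\bar R)\oplus X_2$ with $a+b\le2$, and sum
over $X$. This expresses $S_{a+1,b}$ through $S_{a,b+1}$, $S_{a,b}$, $S_{a-1,b}$,
$S_{a,b-1}$ and $S'$. The claim follows by induction on $a$.

It remains to note that
$\sum'(S_{0,b}\circ j)(Z)\overline{\Phi_j(Z')}$ is a weighted sum over pairs of
lattices containing $R$ which are neighbours along $K$. This relation between the
two lattices is symmetric.
\end{proof}

\section{Binary sublattices of the Barnes--Craig lattice}\label{sec:BC}

Put $W=B\otimes\QQ$. By \eqref{eq:split} the character $\nu$ restricts to
$\Orth(B_7)$. It is trivial on $\Orth(B)$ because $\Phi|_J\ne0$. Let $\cG$ be the
group of similitudes $g$ of $W$ with $gB_7=B_7$. The multiplier $\mu$ of $g$ is a
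square in $\ZZ_7^\times$, since $B/7B^\vee$ has odd dimension. We put
$\nu(g)=\nu(g/\sqrt\mu)$.

We consider the lattices in the genus of $B$ which equal $B$ at $7$, together with
their images under $\cG$. For such a lattice $B'$ we put $\epsilon(B')=\nu(g)$ if
$B'=gB$ with $g\in\cG$, and $\epsilon(B')=0$ otherwise. If $B'$ is in the genus of
$B$, Lemma \ref{lem:bd} gives
\begin{equation}\label{eq:eps}
\Phi_{U\oplus U(7)\oplus B'(-1)}|_J=\epsilon(B')\,\Phi|_J .
\end{equation}
Let $p\equiv2\bmod7$ be an odd prime, and write $p=\varpi\bar\varpi$ in
$\QQ(\sqrt{-7})$. Then $\varpi\in\cG$ has multiplier $p$. For a maximal isotropic
subspace $X\subset B'/pB'$ let $B'_X$ be its preimage in $B'$. It is again one of
our lattices.

\begin{lemma}\label{lem:R}
There is a number $\alpha\ne0$ such that
$\sum_{X\supset\ell}\epsilon(B'_X)=\alpha\bigl(\epsilon(B')+\epsilon(B'_\ell)\bigr)$
for all $B'$ and all isotropic lines $\ell\subset B'/pB'$.
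\end{lemma}

\begin{proof}
Lemma \ref{lem:sing} holds for $\epsilon$ and $W_p$ in place of $\Phi$ and $V_p$.
To see this, assume that $B'$ is in the genus of $B$ and that $z\in B'_p$. Apply
the lemma to $\Lambda\oplus\latt{p^{-n}e,p^{-n}\rho,e^*,\rho^*}$ with $n$ large,
and use \eqref{eq:unip} and \eqref{eq:eps}.

Write $B'_p=\wedge^2H$ for a lattice $H\subset\QQ_p^4$. The function
$g\mapsto\epsilon(gB')$ on $\PGL_4(\QQ_p)$ is left invariant under a cocompact
discrete subgroup. So it generates a finite sum of irreducible spherical
representations. The group of the $\tv(z,y)$ is the unipotent radical $U_{2,2}$ of
the parabolic subgroup of type $(2,2)$. We have just shown that the twisted Jacquet
modules for its non-degenerate characters vanish.

An irreducible spherical representation of $\GL_4(\QQ_p)$ is fully induced from a
character of a parabolic subgroup (see \cite{Ze}). If the type is neither $(4)$ nor
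$(3,1)$, the representation is induced from type $(2,2)$. It then contains
$C_c^\infty(U_{2,2})$, which is impossible. Hence each component is realised in
functions on $\QQ_p^4\setminus\{0\}$, and the vector attached to a lattice $H'$ is
$$
x\longmapsto u^{\log_p[H:H']+4\max\{n:\,x\in p^nH'\}}
$$
for some $u\in\CC^\times$.

Up to scaling, the $B'_\ell$ correspond to the lattices $H\supset H'\supset pH$ of
index $p^2$. The $B'_X$ correspond to those of index $p$ or $p^3$, and
$X\supset\ell$ means that the two lattices are nested. Let $x\in H$ be primitive.
The sum over $X\supset\ell$ equals $(p+1)u+u^3+pu^{-1}$ if $x\in H'$, and
$u+pu^{-3}+(p+1)u^{-1}$ otherwise. These numbers are $\alpha(1+u^2)$ and
$\alpha(1+u^{-2})$ with $\alpha=u+p/u$. So the identity holds in each component.

The same count shows that the sums over all $\ell$ and over all $X$ act on the
component by
$$
(p^2+p+1)(\alpha^2-2p)\qquad\text{and}\qquad\alpha\bigl(\alpha^2+(p-1)^2\bigr).
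$$
Any function on our lattices with character $\nu$ under $\cG$ vanishes on the
classes $B_2$ and $B_3$, so it is a multiple of $\epsilon$. Hence $\epsilon$ is an
eigenfunction of both sums. The second eigenvalue is $\sum_X\epsilon(B_X)$. The
automorphism $\zeta_7$ fixes only two of the $B_X$, namely $\varpi B$ and
$\bar\varpi B$. Both have $\epsilon=1$, because
$\varpi/\sqrt p\equiv\pm1\bmod\sqrt{-7}$. So the second eigenvalue is congruent to
$2$ modulo $7$. Therefore $\alpha$ is non-zero and is the same for all components
and all $B'$.
\end{proof}

Let $D<-4$ be a fundamental discriminant prime to $14$. Let $E=\QQ(\sqrt D)$, with
character $\chi_D$ and class group $\Cl$ of order $h$. We give an ideal $\fs$ the
form $\operatorname{Nm}(x)/\operatorname{Nm}\fs$, and we denote by $r(\fs)$ the
number of embeddings $\iota:\fs\to B$. At a prime not dividing $7D$ the lattice
$\iota(\fs)$ is an orthogonal summand of $B$. For $\fa$ prime to $7D$ let
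$B(\iota,\fa)$ be obtained by replacing this summand with
$\iota(\fa\bar\fa^{-1}\fs)$ at all such primes. Put
$$
k(\fs,\fa)=\sum_{\iota:\fs\to B}\epsilon\bigl(B(\iota,\fa)\bigr).
$$
For $a\in E^\times$ prime to $7D$ the rotation $a/\bar a$ of $\iota(E)$ preserves
$B_p$ for $p\mid7D$ and has $\nu=1$. Hence $k$ depends only on the two ideal
classes.

\begin{proposition}\label{prop:k}
We have $k(\fs,\fa)=r(\fa\fs)-r(\fa)$.
\end{proposition}

\begin{proof}
Put $\kappa(u,v)=k(v/u,u)$ for $u,v\in\Cl$, so that $\kappa(1,v)=r(v)$. Take $\fs$
prime to $7D$. The reflection $x\mapsto-\bar x$ of $\iota(E)$ preserves $B_p$ for
$p\mid7D$ and has $\nu=-1$. It maps $B(\iota,\fa)$ to $B(\iota,\fa^{-1}\fs^{-1})$.
Hence $\kappa(u,v)=-\kappa(v^{-1},u^{-1})$. In particular $\kappa(u,1)=-r(u)$ and
$\kappa(1,1)=0$.

The number $k(\fs,\fa)/672$ is the weighted sum of $\epsilon(B')\epsilon(B'')$ over
the $\cG$-orbits of triples $(\iota,B',B'')$. Here $\iota$ embeds $\fs$ in the
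rescaled lattice $B'$, and $B''=B'(\iota,\fa)$. Interchanging $B'$ and $B''$ gives
$k(\fs,\fa)=k(\fa^2\fs,\fa^{-1})$, that is, $\kappa(u,v)=\kappa(u^{-1},v)$.

Since $7\nmid D$, every class $w$ contains a prime ideal $\fp\nmid2D$ of prime norm
$p\equiv2\bmod7$. Consider the analogous sum over triples with
$B''=B'(\iota,\fa)_X$, where $X$ contains the line given by
$\iota(\fp\fa\bar\fa^{-1}\fs)$. By Lemma \ref{lem:R} it equals
$\alpha\bigl(k(\fs,\fa)+k(\fs,\fa\fp)\bigr)/672$. The map
$(\iota,B',B'')\mapsto(\iota,B'',pB')$ identifies these triples with the triples
for the data $(\fp\fa\bar\fa^{-1}\fs,\fa^{-1},\bar\fp)$. As $\alpha\ne0$, we obtain
$$
\kappa(u,v)+\kappa(uw,vw)=\kappa(u,vw)+\kappa(uw,v)\qquad(u,v,w\in\Cl).
$$
If a character $(\psi_1,\psi_2)$ of $\Cl\times\Cl$ occurs in $\kappa$, then
$(\psi_1(w)-1)(\psi_2(w)-1)=0$ for all $w$. A group is not a union of two proper
subgroups, so $\psi_1=1$ or $\psi_2=1$. Thus
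$\kappa(u,v)=\kappa(u,1)+\kappa(1,v)-\kappa(1,1)=r(v)-r(u)$.
\end{proof}

For a character $\psi$ of $\Cl$ put
$\theta_p=\sum_{\operatorname{Nm}\fp=p}\psi(\fp)$ and
\begin{gather*}
H_p(X)=1-p\theta_pX+\chi_D(p)p^2X^2,\\
L(s,f\times\psi)=\prod_pH_p(\alpha_pp^{-s-1})^{-1}H_p(\beta_pp^{-s-1})^{-1}.
\end{gather*}
This is a Hecke $L$-function of $E(\sqrt{-7})$ with non-trivial infinity type. It
is entire, and it does not vanish at the edge $s=2$ of the critical strip. The next
formula is in the spirit of B\"ocherer's formula \cite{Boe} for the coefficients of
Klingen Eisenstein series.

\begin{proposition}\label{prop:r}
There is an absolute constant $C_1>0$ such that
$$
r(\fs)=\frac{C_1|D|^{3/2}}{h}\sum_\psi L(2,f\times\psi)\bigl(1-\psi(\fs)\bigr).
$$
\end{proposition}

\begin{proof}
Let $m_i$ be the number of embeddings $\fs\to B_i$ divided by $|\Orth(B_i)|$. We
find three linear relations. Below, $c$, $c'$, $c''$ are positive absolute
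constants.

First we apply Siegel's formula. At $p\neq7$ every embedding is primitive, and
counting modulo $p$ gives the density
$$
(1-\chi(p)p^{-3})(1-p^{-4})(1-\chi\chi_D(p)p^{-2})^{-1}.
$$
At $7$ the count is $|\Orth_3(\FF_7)|/2$ for every $\fs$. Hence
\begin{equation}\label{eq:m1}
m:=m_1+m_2+m_3=c\,|D|^{3/2}L(2,\chi\chi_D).
\end{equation}

Secondly, the genus of unimodular Hermitian lattices of rank $3$ over
$\QQ(\sqrt{-7})$ has two classes (see \cite{Schi}). Their underlying lattices are
$B_1$ and $B_2$, and their unitary groups have orders $336$ and $48$. An embedding
of $\fs$ has a Hermitian Gram matrix of determinant $(|D|-7n^2)/4$, where the odd
integer $n$ gives the imaginary part. This matrix represents a unit at each prime
and is unimodular at $7$. So its genus depends only on $D$ and $n$. By the
Hermitian mass formula \cite{Br},
\begin{equation}\label{eq:m2}
2m_1+8m_2\ \text{ depends only on }D .
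\end{equation}

Thirdly, let $\vec f$ be the vector-valued lift of $f\mathfrak e_0$ from
$\Gamma_0(7)$ to $\SL_2(\ZZ)$ for the Weil representation of $B$. Then
$\latt{\vec\theta_{B_i},\vec f\,}=\latt{\theta_{B_i},f}$. The series $\theta_{B_i}$
is the genus average plus $(6(i-1)-\frac{21}4)f$. In particular $\vec f\ne0$, and
so its $\mathfrak e_0$-component is a positive multiple of $f$.

Embeddings of $\fs$ correspond by gluing to their quaternary complements $K$ with
marked discriminant group. By the Siegel--Weil formula \cite{KR}, the mean of
$\vec\theta_K$ is the value at $s=0$ of $\sum_\gamma(y^s\mathfrak e_0)|_2\gamma$.
Hence the mean of $\vec\theta_{B_i}$ over the embeddings is the value at $s=0$ of
$\sum_\gamma(y^s\theta_\fs\mathfrak e_0)|_3\gamma$. Unfolding against $\vec f$
gives the value at $s=2$ of
$$
\sum_{0\neq x\in\fs}\frac{a_f(Q(x))}{Q(x)^{s}}
=\frac2h\sum_\psi\psi(\fs)\frac{L(s,f\times\psi)}{L(2s-2,\chi\chi_D)} .
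$$
Together with \eqref{eq:m1} this yields
\begin{equation}\label{eq:m3}
6m_2+12m_3-\tfrac{21}4m=\frac{c'|D|^{3/2}}h\sum_\psi\psi(\fs)L(2,f\times\psi).
\end{equation}
By \eqref{eq:m1} and \eqref{eq:m2} the left side is $-\frac{21}2m_1=-c''r(\fs)$
plus a function of $D$. That function is determined by $r(1)=0$.
\end{proof}

\section{A Siegel--Weil formula on $\Orth(2,4)$}\label{sec:SW}

In this section and the next one, $t$ is square-free and $\chi(t)\ne1$. We write
$L=\latt{e,e^*}\oplus L_1$ and regard a Fourier index $T$ as a vector of $L_1^\vee$
with $Q(T)=-D(T)/4t$. We call $T$ \emph{admissible} if $D=D(T)<-4$ is square-free
and prime to $14t$. Fix such a $T$. Adjoin to $L$ an orthogonal vector $x$ with
$Q(x)=-Q(T)$, and put
$$
\rho=T+x,\qquad R_0=L+\ZZ\rho,\qquad R=L+7\ZZ\rho .
$$
The lattice $R_0$ is even, of signature $(2,4)$ and determinant $|D|$. Let $\cX$ be
the set of embeddings $j:R\to M$ with $j\rho\in M^\vee\setminus M$. We define
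$$
G_T={\sum}'\,c(je,j\rho)\,\Phi_j .
$$
This is a form with character $\det$ for $\widetilde\Orth^+(R)$.

The lattice $A_6$ is alone in its genus. So the $\Orth^+(M)$-orbits of embeddings
of $L$ are the $\Orth(A_6)$-orbits of the vectors $v_\ba$ with $N(\ba)=t$. By Lemma
\ref{lem:bd}, $a_{F_\ba}(T)$ is the sum of $c(je,j\rho)$ over the extensions
$j\in\cX$ of $j_\ba$. Therefore
\begin{equation}\label{eq:res}
G_T|_L=\frac1{10080}\sum_{N(\ba)=t}a_{F_\ba}(T)\,F_\ba .
\end{equation}

\subsection{The boundary values of $G_T$}
A \emph{frame} of an isotropic plane $J\subset R\otimes\QQ$ is a basis $(e',\rho')$
of $J\cap R_0$ with $e'\in R$, $\rho'\notin R$ and $(\rho',Z)/(e',Z)\in\HH$.

If $7\nmid t$, then $L_7$ is unimodular and $j^{-1}(M^\vee)=R_0$. So $\Phi_j|_J=0$
unless $J$ has a frame. If $7\mid t$, then $v_\ba/7\in M^\vee$, because
$A_6^\vee/A_6$ is anisotropic. Hence $jR_7\cong2U\oplus U(7)$ is an orthogonal
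summand of $M_7$. The involution $V_7\in\SO^+(L)$, extended by the identity,
preserves $R$ and $M$. It interchanges the two isotropic lines of $R_7^\vee/R_7$,
which are spanned by $T\pm x$. So $\Phi_j|_J=0$ unless exactly one of $J$ and $V_7J$
has a frame. By Lemma \ref{lem:bd}\,(2),
\begin{equation}\label{eq:V7}
\Phi_j\circ V_7=\chi(t/7)\,\Phi_j .
\end{equation}

The binary lattice $S_J=(J^\perp\cap R_0)/(J\cap R_0)$ inherits an orientation from
$R_0$. It also has a \emph{marking}, that is, an identification of its discriminant
group with $R_0^\vee/R_0$. For the plane spanned by $e$ and $\rho$ we identify
$S_J(-1)$ with an ideal $\fs$ of $E$ prime to $7D$. By Hilbert's Theorem 90, every
$S_J(-1)$ is isomorphic, with orientation and marking, to $\fa\bar\fa^{-1}\fs$ for
some $\fa$ prime to $7D$. The class $\fa(J)$ of $\fa$ is unique.

\begin{lemma}\label{lem:GT}
Let $(e',\rho')$ be a frame of $J$ with $\rho'\equiv c\rho\bmod R$. Then
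$$
G_T|_J=\frac{\omega}{672}\,\chi(c)\,k(\fs,\fa(J))\,f_{e',\rho'},
$$
where $\omega=2$ if $7\nmid t$ and $\omega=1$ if $7\mid t$.
\end{lemma}

\begin{proof}
Changing the frame by $\Gamma_0(7)$, we may assume that $c=1$. Split off from $R_0$
two hyperbolic planes containing $e'$ and $\rho'$. After a transvection
$\tv(\rho',\mu)$ with $\mu\in J^\perp\cap R_0$ we get
\begin{equation}\label{eq:nf}
R=\latt{e',e'^*}\oplus\latt{7\rho',y'}\oplus S_J,\qquad
(\rho',y')=1,\quad Q(y')=b,\quad0\le b<7 .
\end{equation}
The linear form $R_0\to R_0/R=\FF_7$ is given by the vector $x/(x,x)$. Computing
the norm of this vector shows that $b\equiv-t/D\bmod7$ for every frame.

Compare \eqref{eq:nf} with the decomposition
$\latt{e,e^*}\oplus\latt{7\rho,y}\oplus\fs(-1)$ for the frame $(e,\rho)$. We obtain
$g\in\SO^+(R\otimes\QQ)$ which sends $(e',\rho')$ to $(e,\rho)$, lies in
$\widetilde\SO(R_p)$ for $p\mid7D$, and satisfies
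$$
gR=\latt{e,e^*}\oplus\latt{7\rho,y}\oplus\fa\bar\fa^{-1}\fs(-1).
$$

Let $c(je,j\rho)\ne0$. By Lemma \ref{lem:bd} we may assume that $j$ sends
$e,e^*,\rho$ to the vectors with the same names in \eqref{eq:split}. Modulo $7\rho$
the restriction of $j$ to $\fs$ is an embedding $\iota$ into $B$, and
$jy\equiv\rho^*+\beta$ with $\beta\in B(-1)$. The pair $(\iota,\beta)$ determines
$j$. The only conditions on it are $Q(\beta)\equiv b$ and
$(\beta,\iota\fs)\equiv0$ modulo $7$. The stabiliser of $e,e^*,\rho$ is generated
by $\Orth(B)$ and the $\tv(\rho,\mu)$ with $\mu\in7B^\vee$, and the latter translate
$\beta$.

So for each $\iota$ we count the vectors of norm $b$ on the anisotropic line
$(\iota\fs)^\perp\subset B/7B^\vee$. If $7\mid t$, there is one. If $7\nmid t$,
there are two by Witt cancellation, because the unimodular Jordan components of
$R_7$ and $M_7$ are both isometric to $L_7$. Here we use $\chi(t)=-1$.

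Finally, extend $g$ to $V$ by the identity on $j(R)^\perp$. Then $\nu(g)=1$, so
$c(je',j\rho')$ is the Fourier coefficient of $\Phi_{gM}$ for the frame $(e,\rho)$.
By \eqref{eq:unip} and \eqref{eq:eps} it equals
$\epsilon(B(\iota,\fa))\,c(je,j\rho)$. Summation over $\iota$ gives the lemma.
\end{proof}

\subsection{The Eisenstein series}
Let $\mathcal I$ be the finite-dimensional space of $\widetilde\SO^+(R)$-invariant
families $\phi=(\phi_J)$ of cusp forms of weight $3$ on the one-dimensional cusps.
It contains the family $\partial G=(G|_J)$ for every $G$ in the span of the
$\Phi_j$. Put
$$
\cE(\phi,s)=\sum_J\phi_J\,y_J^s,\qquad
y_J(Z)=\frac{(Z,\bar Z)}{|\operatorname{Im}((z_1,Z)\overline{(z_2,Z)})|},
$$
where $z_1,z_2$ is a basis of $J\cap R$. On $\Orth(2,n)$ in weight $n-1$ the unitary
axis is $\operatorname{Re}s=0$, and here $n=4$.

We use the following facts from Langlands' theory (see \cite[Chapter IV]{MW}). The
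series continues meromorphically. Its only non-zero constant terms are
$\phi_Jy_J^s+(\mathsf M(s)\phi)_Jy_J^{-s}$. Both $\cE$ and $\mathsf M$ are regular
at $s=0$, and $\mathsf M(0)$ is a self-adjoint involution of $\mathcal I$.

\begin{theorem}\label{th:SW}
We have $G_T=\frac12\cE(\partial G_T,0)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $G$ lie in the span of the $\Phi_j$. We show by the
Maass--Selberg argument that $G-\frac12\cE(\partial G,0)$ is a cusp form. Put
$\phi=\partial G$ and $\phi^-=\phi-\mathsf M(0)\phi$. We have to prove that
$\phi^-=0$.

Shift and scale the Casimir operator $\Delta$ so that it multiplies $\phi_Jy_J^s$
by $s^2$. It annihilates $G$ and the derivative $\cE'$ of $\cE(\phi^-,s)$ at $s=0$.
The constant terms of $\cE'$ are $\cE'_J=2\phi_J^-\log y_J+\phi^1_J$ with
$\phi^1\in\mathcal I$. Let $\beta(u)$ be a smooth function which is $0$ for
$u\le u_0$ and $1$ for $u\ge u_0+1$, with $u_0$ large. The truncated series
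$\cE_0=\cE'-\sum_J\beta(\log y_J)\cE'_J$ decreases rapidly together with its
derivatives. Hence $\latt{G,\Delta\cE_0}=\latt{\Delta G,\cE_0}=0$. Unfolding the
left side gives
$$
0=\int_\RR\frac{d^2}{du^2}\Bigl(\beta(u)\latt{\phi,\,2u\phi^-+\phi^1}\Bigr)du
=2\latt{\phi,\phi^-}=\latt{\phi^-,\phi^-}.
$$

\emph{Step 2.} Let $\mathcal V$ be the span of the forms $\sum'c(je',j\rho')\Phi_j$
for all frames $(e',\rho')$. By Proposition \ref{prop:bal} it is stable under the
$T_{p,k}$ with $p\nmid14D$. The boundary values of these forms make up the Gram
matrix of the functions $j\mapsto c(je',j\rho')$. So $\partial$ is injective on
$\mathcal V$.

Let $\pi_f$ be the unitary representation of $\GL_2$ attached to $f$. By
\eqref{eq:nf} and the equality $S_3(\Gamma_1(7))=\CC f$, the space
$\partial\mathcal V$ lies in the sum of the representations induced from
$\pi_f\otimes\psi$, where $\psi$ runs over the characters of $\Cl$. The map
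$G\mapsto G-\frac12\cE(\partial G,0)$ commutes with the $T_{p,k}$. Suppose that it
is not zero on $\mathcal V$. Then some cuspidal representation $\sigma$ of
$\SO(R\otimes\QQ)$ has, at almost all primes, the standard $L$-factor of one of
these induced representations. Since $\pi_f$ is self-dual, we get for a large finite
set $S$
$$
L^S(s,\pi_f\times\sigma)=L^S(s,\pi_f\times\pi_f^\vee)^2\,L^S(s+1,f\times\psi).
$$
This function has a double pole at $s=1$.

\emph{Step 3.} Induce $\pi_f|\det|^s\otimes\sigma$ to the special orthogonal group
of $2U\oplus R$. The global intertwining operator is the product of
$$
\frac{L^S(s,\pi_f\times\sigma)\,L^S(2s,\chi)}
{L^S(s+1,\pi_f\times\sigma)\,L^S(2s+1,\chi)}
$$
and the local operators at the places of $S$. A local intertwining operator does not
vanish at any $s$, as one sees on sections supported in the open cell. So the global
operator has a pole of order at least two at $s=1$. But for cuspidal data on a
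maximal parabolic subgroup its poles in $\operatorname{Re}s>0$ are simple (see
\cite[IV.1.11]{MW}). This contradiction proves the theorem.
\end{proof}

\section{The Rankin--Selberg integral and the proof of the main theorem}\label{sec:RS}

We first show that there are enough admissible indices. The argument follows Saha
\cite{Sa}. See \cite{Ma} for a closely related statement.

\begin{lemma}\label{lem:adm}
Let $0\ne F\in S_3(\Gamma_t)$ be an eigenfunction of $T(p)$ for all $p\nmid14t$.
Then $a_F(T)\ne0$ for some admissible $T$.
\end{lemma}

\begin{proof}
We impose on $T=(n,r,m)$ the condition $p\nmid r$ at each $p\mid2t$. If $7\nmid t$,
we also impose $T\notin7L_1^\vee$. To remove the terms which violate the condition
at $p$, we subtract an average over a compact group of $p$-adic translations. This
group is not contained in the local paramodular group $K_p$. The operation
preserves invariance under $K_{p'}$ for $p'\ne p$. It is injective on
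$K_p$-invariant cusp forms. Indeed, $K_p$ is a maximal subgroup of $\Sp_2(\QQ_p)$,
and by strong approximation no non-zero cusp form is invariant under
$\Sp_2(\QQ_p)$.

So some $T$ with $a_F(T)\ne0$ satisfies all the conditions. Take one with $|D(T)|$
minimal. The operator $T(p)$ expresses $a_F(pT')$ through coefficients with
discriminant $D(T')$ or $D(T')/p^2$. Hence $T$ is primitive. Passing to an
equivalent index, we may assume that $m$ is prime to $7D(T)$. Then $r$ is prime to
$2tm$.

The theta components $\sum_na_F(n,r',m)q^{4tmn-r'^2}$ with $(r',2tm)=1$ are cusp
forms of weight $5/2$ whose level is a power of $2tm$. The diamond operators permute
them up to scalars, so some non-zero combination has a character. If $7\nmid t$, we
remove the exponents divisible by $7$. The form stays non-zero by the lemmas of
Serre and Stark (see \cite[\S3.2]{Sa}). All its exponents are now prime to its
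level. By \cite[Proposition 3.7]{Sa}, such a form has infinitely many non-zero
coefficients with square-free exponent.
\end{proof}

Let $F$ be an eigenform and let $T$ be admissible. Put $R_1=L_1+\ZZ\rho$. For a
character $\psi$ of $\Cl$ we define
$$
\mathcal D_\psi(s)=\sum_{\rho'}\chi(c)\,\psi(\fa(\rho'))
\sum_{n\ge1}\frac{a_f(n)\,a_F(nT')}{n^{s+3}\,c^{2s+3}} .
$$
Here $\rho'=T'+cx$ runs over the primitive isotropic vectors of $R_1$ with $c>0$ and
$T'$ in the positive cone, modulo $\widetilde\SO^+(L_1)$. The class $\fa(\rho')$ is
that of the plane spanned by $e$ and $\rho'$. Let $b_\psi$ be the sum of the terms
with $c=n=1$.

\begin{proposition}\label{prop:Euler}
For large $\operatorname{Re}s$ we have
$$
\mathcal D_\psi(s)=b_\psi\,\frac{L^*(s+3,F\times f)}{L(s+2,f\times\psi)\,L(2s+1,\chi)} .
$$
\end{proposition}

At the primes $p\nmid7t$ this is the computation of Furusawa \cite{Fu}. We give one
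proof for all primes.

\begin{proof}
\emph{Step 1. Reduction to one prime.} We have $\SO(L_1\otimes\QQ)=\PGL_2(\QQ)$,
and the stabiliser of $T$ is $E^\times/\QQ^\times$. Let
$\mathbf K=\prod\widetilde\SO(L_{1,p})$. A coset
$g\in\PGL_2(\mathbb A_f)/\mathbf K$ has a representative $\gamma\in\PGL_2^+(\QQ)$.
Put $a(g,n)=a_F(n\gamma^{-1}T)$, and let $c(g)>0$ be such that
$\rho'=c(g)\gamma^{-1}\rho$ is primitive in $R_1$. By Witt's theorem this identifies
the orbits of the $\rho'$ with the cosets $g$ modulo $E^\times$.

The class $\fa(\rho')$ is that of the idele $\mathsf a(g)$ for which
$(gR_1\cap\rho^\perp)/\rho=(\mathsf a/\bar{\mathsf a})\fs$ as marked lattices. We
take this idele modulo rational ideles and units. Both $c$ and $\mathsf a$ are
defined prime by prime, and $\mathsf a(bg)=b\,\mathsf a(g)$ for an idele $b$. Put
$\cB(g,n)=\int\psi(b)a(bg,n)\,db$, where we integrate over the finite idele classes
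of $E$ modulo those of $\QQ$, with total mass $h$. Then
$$
\mathcal D_\psi(s)=\sum_{\mathsf a(g)=1}\ \sum_{n\ge1}
\chi(c(g))\,a_f(n)\,\cB(g,nc(g))\,n^{-s-3}c(g)^{-2s-3}.
$$
We fix the components of $g$ and $n$ outside $p$. For $0\le m\le i$ let $b(i,m)$ be
the sum of $\cB(g,p^i)$ over the local cosets with $\mathsf a(g)=1$ and $c(g)=p^m$.
Put $b(i,m)=0$ for all other pairs. With $u=\alpha_pp^{-s-3}$ and
$v=\beta_pp^{-s-3}$, the local sum is $A(u,v)/(u-v)$, where
$$
A(u,v)=\sum_{i,m}p^m\,b(i,m)\,(u^{i+1}v^m-u^mv^{i+1}).
$$

\emph{Step 2. The tree.} If $p\nmid t$, the local cosets are the vertices of the
Bruhat--Tits tree. Those with $T\in gL_1^\vee$ form the \emph{core}. It is an
apartment, a vertex or an edge according as $p$ is split, inert or ramified in $E$.
If $p\mid t$, then $p$ is split and the cosets are the directed edges. The
\emph{depth} of a vertex is its distance from the core, and the depth of an edge is
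that of its deeper end. We have $\cB(g,p^i)=0$ if $i$ is less than the depth of $g$.

For $p\nmid t$ the cosets with $\mathsf a=1$ are the vertices whose nearest point of
the core is the base vertex $v_0$. For $p\mid t$ they are the base edge $(v_0,v_1)$,
its reverse, the edges directed towards $v_0$ on the branches at $v_0$, and the
edges directed away from $v_1$ on the branches at $v_1$. The reversed base edge has
$c=p$, and in all other cases $c=p^{\rm depth}$.

To check this for split $p$, identify $R_1\otimes\QQ_p$ with $M_2(\QQ_p)$ so that
$x$ is scalar and $\rho=\operatorname{diag}(1,0)$. Then
$gR_1=\operatorname{Hom}(\Lambda,\Lambda')$, where $\Lambda'\subset\Lambda$ has
index $1$ or $p$. Suppose that $\Lambda'$ meets the first axis in $p^{d_1}\ZZ_p$,
that $\Lambda$ meets the second axis in $p^{d_2}\ZZ_p$, and that the first
projection of $\Lambda$ is $p^{d_3}\ZZ_p$. Then $c=p^{d_1-d_3}$, and $\mathsf a=1$
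if and only if $d_1=d_2$. For inert $p$ the condition on $\mathsf a$ is empty. For
ramified $p$ we take spinor norms in the Iwasawa decomposition of $g$ with respect
to $\rho$. They show that $\det g$ and $c\operatorname{Nm}\mathsf a$ have valuations
of the same parity.

\emph{Step 3. The Hecke equation.} Put $\varepsilon=\varepsilon_p$ if $p\mid t$ and
$\varepsilon=0$ otherwise, and put $\theta=\theta_p$. Reversing an edge multiplies
$\cB$ by $\varepsilon$. Each Atkin--Lehner eigenspace of $\pi_p$ at level $p$ has
dimension at most one (see \cite{RS}). So $T(p)F=\lambda F$ in all cases. For $i$ at
least the depth of $g$ this means
\begin{multline}\label{eq:Hecke}
\lambda\cB(g,p^i)=\cB(g,p^{i+1})+p^3\cB(g,p^{i-1})\\
+p\sum_{g'}\cB(g',p^i)+\varepsilon\bigl(p[i>0]-1\bigr)\cB(g,p^i).
\end{multline}
Here $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. The coset $g'$
runs over the $p+1$ adjacent vertices, or over the $2p$ directed edges which prolong
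$g$ at either end. The four terms come from the neighbours of $L$ along the
following lines: the $p^3$ lines not orthogonal to $e$; the line $\latt e$; the
lines $\latt{y+ae}$ with $y\in L_1$ outside the radical; and, if $p\mid t$, the
lines $\latt{e+ar_0}$ with $a\neq0$. The last neighbours are the translates of $V_pL$
by the non-zero multiples of $r_0/p$.

Write $\tilde H(X)=(1+\varepsilon p^2X)H_p(X)=\sum_k(-1)^ke_kX^k$ and
$\lambda'=\lambda-\varepsilon(p^2-1)$. We claim that for $0\le m\le i$
\begin{multline}\label{eq:rec}
\lambda'b(i,m)=b(i+1,m)+p^3b(i-1,m)+p\,b(i,m+1)+p^2b(i,m-1)\\
+(-p)^{-m}e_{m+1}b(i,0)-[i=m=1]\,p^{-1}e_3b(0,0).
\end{multline}
For $p\nmid t$ this is the sum of \eqref{eq:Hecke} over the vertices of depth $m$,
since $v_0$ has $p-\chi_D(p)$ neighbours outside the core. For $p\mid t$ put
$x_i=b(i,0)$, and let $y_{i,m}$ be the contribution to $b(i,m)$ of the edges of
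depth $m\ge1$. Thus $b(i,1)=y_{i,1}+\varepsilon x_i$ for $i\geq1$, and
$b(i,m)=y_{i,m}$ for $m\ge2$. In depths $0$, $1$ and $m\ge2$ the sums over $g'$ add
up to
\begin{gather*}
\theta x_i+y_{i,1},\qquad
y_{i,2}+\varepsilon(p-2)y_{i,1}+(p-1)(2+\varepsilon\theta)x_i,\\
y_{i,m+1}+\varepsilon(p-1)y_{i,m}+p\,y_{i,m-1},
\end{gather*}
respectively. Substitution in \eqref{eq:Hecke} gives \eqref{eq:rec}.

Put $\Xi(u)=\sum_ib(i,0)u^i$ and $w_u=u^{-1}+p^3u$. Then \eqref{eq:rec} is
equivalent to
\begin{equation}\label{eq:gen}
(w_u+w_v-\lambda')A(u,v)=\frac uv\,\tilde H(v)\,\Xi(u)-\frac vu\,\tilde H(u)\,\Xi(v).
\end{equation}

\emph{Step 4. The series $\Xi$.} We claim that $\Xi=b(0,0)\tilde H/\tilde P$, where
$\tilde P=(1+\varepsilon p^2X)P_p$ if $p$ is new and $\tilde P=P_p$ otherwise. For
$p\nmid t$ this is Andrianov's identity (see \cite{An}, and \cite{Su} for its local
form).

Let $p\mid t$. Let $L^\circ\subset L$ be the preimage of a maximal isotropic
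subspace of $L/pL$. Its stabiliser is hyperspecial at $p$. If $p$ is old, then
$F=F_1+\varepsilon F_1|V_p$, where $F_1$ is the sum of a spherical vector over the
$p+1$ lattices $L^\circ$ of one family (see \cite{RS}). One of these lattices
contains $e$, and the other $p$ are translates of each other. So $F_1$ contributes
$\cB_0(v,p^i)+p^2\cB_0(v',p^{i-1})$ on the edge $(v,v')$, where $\cB_0$ belongs to
the spherical vector. Hence $x_i$ is a constant multiple of
$\cB_0(v_0,p^i)+\varepsilon p^2\cB_0(v_0,p^{i-1})$. The claim follows from
Andrianov's identity for $\cB_0$.

If $p$ is new, the trace of $F$ to the stabiliser of $L^\circ$ vanishes. It is a sum
over $(p+1)(p^2+1)$ lattices. These are $\latt{e/p,pe^*}\oplus gL_1$ for the edges
$g$ which end at a vertex, and $p^2$ translates of $\latt{e,e^*}\oplus gL_1$ for each
edge $g$ which starts there. Hence the sum of $\cB(g,p^i)$ over the edges starting at
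a vertex of the core is multiplied by $-\varepsilon p$ when $i\ge0$ increases by
one. Applied at $v_0$ and $v_1$, this gives
$$
(\theta+2\varepsilon)x_i+y_{i,1}=(-\varepsilon p)^i(\theta+2\varepsilon)x_0 .
$$
We insert this in \eqref{eq:Hecke} for the base edge and obtain
$$
\bigl(1-(\lambda+\varepsilon(p+1))u+p^3u^2\bigr)\Xi(u)
=x_0\Bigl(1+\varepsilon pu-\frac{p(\theta+2\varepsilon)u}{1+\varepsilon pu}\Bigr)
=\frac{x_0H_p(u)}{1+\varepsilon pu}.
$$
By \eqref{eq:Pnew} this is the claim.

\emph{Step 5.} If $b(0,0)=0$, then $A=0$ by \eqref{eq:gen}. Otherwise
$\tilde P(u)=u^2(w_u^2-\lambda'w_u+\mu)$ for some $\mu$. The coefficient $\lambda'$
is identified by \eqref{eq:rec} with $i=m=0$. Since
$uv(w_v-w_u)=(u-v)(1-p^3uv)$, equation \eqref{eq:gen} gives
$$
\frac{A(u,v)}{u-v}=b(0,0)\,(1-p^3uv)\,
\frac{\tilde H(u)\tilde H(v)}{\tilde P(u)\tilde P(v)} .
$$
As $p^3uv=\chi(p)p^{-2s-1}$, this is the required Euler factor.
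\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(2)}]
Put $\cK F=\sum_{N(\ba)=t}\latt{F,F_\ba}F_\ba$. Let $T$ be admissible and put
$I(s)=\latt{F,\cE(\partial G_T,\bar s)|_L}$. This function is meromorphic and
regular at $s=0$. By \eqref{eq:res} and Theorem \ref{th:SW},
$$
a_{\cK F}(T)=5040\,I(0).
$$

We unfold $I(s)$ for large $\operatorname{Re}s$. If $7\mid t$, then by \eqref{eq:V7}
the planes without a frame contribute $\varepsilon_7\chi(t/7)$ times as much as the
planes with a frame. Together with $\omega$ this gives the factor $2\delta(F)$ in
all cases.

A plane with a frame meets $L\otimes\QQ$ in a line. Since $t$ is square-free,
$\widetilde\SO^+(L)$ is transitive on the primitive isotropic vectors of $L$. So we
are left with the frames $(e,T'+cx)$, $7\nmid c$, modulo $\widetilde\SO^+(L_1)$.
Their stabilisers in this group are trivial because $D<-4$. The Fricke involution,
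extended by $x\mapsto-x$, fixes $F$ and $G_T$ and changes the sign of $c$. So we may
take $c>0$ and double the sum.

Integration over $X$ pairs $a_f(n)$ with $a_F(nT')$ and gives the volume $t^{-1}$.
The remaining integral is
$$
\int_{Y>0}e^{-4\pi n\operatorname{tr}(T'Y)}
\Bigl(\frac{\det Y}{\operatorname{tr}(T'Y)}\Bigr)^sdY
=\frac{\gamma(s)}{n^{s+3}\,(c^2|D|)^{s+3/2}},
$$
where $T'$ is viewed as a matrix of determinant $c^2|D|/4$. The function $\gamma$ is
independent of all the data, and $\gamma(0)>0$. Now Lemma \ref{lem:GT} and
Propositions \ref{prop:k}, \ref{prop:r} and \ref{prop:Euler} give
$$
I(s)=\frac{\delta(F)\gamma_1(s)}{t}\,\frac{L^*(s+3,F\times f)}{L(2s+1,\chi)}\cdot
\frac1h\sum_\psi\frac{L(2,f\times\psi)}{L(s+2,f\times\psi)}
\bigl(1-\psi(\fs)\bigr)b_\psi ,
$$
where $\gamma_1(0)$ is a positive absolute constant.

Each ideal class is $\fa(\rho')$ for exactly one orbit with $c=1$. The trivial class
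belongs to $T$. The class $\fs^{-1}$ corresponds to reversing the orientation, so it
belongs to the image of $T$ under an element of $\widetilde\Orth^+(L_1)$ of
determinant $-1$. As $F$ is antisymmetric, the mean over $\psi$ equals $2a_F(T)$ at
$s=0$. By Lemma \ref{lem:adm} we can choose $T$ with $a_F(T)\ne0$. Hence
$L^*(s,F\times f)$ is regular at $s=3$. (If $\delta(F)=0$, we see this from the part
of the Eisenstein series given by the planes with a frame.)

We have proved that the two sides of \eqref{eq:main} have the same coefficient at
every admissible $T$. By Proposition \ref{prop:bal} the operator $\cK$ commutes with
$T(p)$ for $p\nmid14t$. So the difference of the two sides vanishes by Lemma
\ref{lem:adm}. The last assertion of the theorem holds because $\cK$ is self-adjoint
with image $\cP_t$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The basis problem for prime level}
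Up to sign, $F_\ba$ depends only on the orbit of $v_\ba$ under
$\Orth(A_6)=\pm W(A_6)$. We count one product for each orbit with $\Theta_\ba\ne0$.

\begin{theorem}\label{th:prime}
Let $p\equiv3,5,6\bmod7$ be a prime. The number of products of level $p$ equals
$\dim S_3(\Gamma_p^+)$, the geometric genus of the moduli space of Kummer surfaces
$\Gamma_p^+\backslash\HH_2$. The products form a basis of $S_3(\Gamma_p^+)$ if and
only if $L(3,F\times f)\ne0$ for every eigenform $F$ in this space.
\end{theorem}

\begin{proof}
The even positive definite quinary lattices $\Lambda$ of determinant $2p$ form one
genus. By \cite{DPRT} and \cite[Theorem 2.2]{Ib}, $\dim S_3(\Gamma_p^+)$ is the
number of classes for which $\SO(\Lambda)$ acts trivially on
$\Lambda^\vee/\Lambda$. Since $\Orth(\Lambda)=\pm\widetilde\Orth(\Lambda)$, this
means that $\widetilde\Orth(\Lambda)\subset\SO(\Lambda)$.

If $N(\ba)=p$, then $\Lambda=A_6\cap v_\ba^\perp$ has determinant $2p$. Conversely,
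gluing any $\Lambda$ of the genus to $\latt{14p}$ gives an even lattice of rank $6$
and determinant $7$, that is, $A_6$. The gluing is unique up to sign. So the classes
correspond to the orbits of the $v_\ba$, and $\widetilde\Orth(\Lambda)$ is the
stabiliser of $v_\ba$. As $v_\ba\notin A_6$, this stabiliser lies in $W(A_6)$. It is
generated by the reflections in the roots orthogonal to $v_\ba$. Hence it lies in
$\SO(\Lambda)$ if and only if $\Theta_\ba\ne0$.

The second assertion follows from Theorem \ref{th:main}. There are no oldforms,
because $S_3(\Gamma_1)=0$.
\end{proof}

\subsection{Linearly independent products}
The leading coefficients $\Theta_\ba$ lie in a space of Jacobi forms of dimension
$O(t)$, while $\dim S_3(\Gamma_t^+)=O(t^2)$. The main theorem shows that the
products span much more than their leading coefficients do.

In this subsection we use the following consequence of Arthur's classification (see
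\cite{Schm1,Schm2}). A paramodular eigenform which does not come from a Gritsenko
lift transfers to a cuspidal representation of $\GL_4$ whose conductor divides the
level. For square-free $t$ this applies to every eigenform in $S_3(\Gamma_t^+)$. In
particular $L(s,F\times f)$ is entire.

\begin{theorem}
Let $\epsilon>0$. Then $\dim\cP_t\ge t^{3/2-\epsilon}$ for all sufficiently large
square-free $t$ with $\chi(t)\ne1$. In particular, at least this many independent
eigenforms of level $t$ satisfy $L(3,F\times f)\ne0$.
\end{theorem}

\begin{proof}
By Siegel's formula there are $\gg t^2$ vectors $\ba$ with $N(\ba)=t$. Only
$O(t^{3/2+\epsilon})$ of them lie on the $21$ hyperplanes where $\Theta_\ba=0$.

The embedding $j_\ba$ defines a strongly special subvariety $Y_\ba$ of the modular
variety of $M$, because its orthogonal complement is definite. By Clozel and Ullmo
\cite{CU}, any sequence of such subvarieties has a subsequence whose probability
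measures converge to that of a special subvariety $Y$ containing almost all its
members. If $F_\ba\ne0$ along the sequence, then $\Phi$ does not vanish identically
on $Y$. Hence the mean of the squared invariant norm of $\Phi$ over $Y_\ba$ has a
positive lower bound for all $\ba$ with $F_\ba\ne0$. On $Y_\ba$ this function is
$|F_\ba|^2(t\det\operatorname{Im}Z)^3$, and $\Gamma_t\backslash\HH_2$ has volume
$\gg t^2$. Thus $\latt{F_\ba,F_\ba}\gg t^{-1}$ and $\operatorname{tr}\cK\gg t$.

The conductor of $L(s,F\times f)$ is $O(t^2)$, so the convexity bound gives
$L^*(3,F\times f)\ll t^{1/2+\epsilon}$. By \eqref{eq:main} every eigenvalue of $\cK$
is $O(t^{-1/2+\epsilon})$. The bound for the rank follows.
\end{proof}

At a composite level the products need not span $S_3(\Gamma_t^+)$. The non-lift of
level $79$ (see \cite{PY}) gives an antisymmetric oldform of level $237$. It is
orthogonal to $\cP_{237}$ because $\chi(3)=-1$.

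\subsection{The level 152}
In \cite[\S6.1]{GW} it is asked whether the product of level $152$ is a cusp form
and whether it is modular for $\Gamma_{152}^*$. This product is $F_\ba$ with
$\ba=(1,1,1,1,1,3)$.

\begin{proposition}
The product of level $152$ belongs to $S_3(\Gamma_{152}^*)$.
\end{proposition}

\begin{proof}
It is a cusp form by Theorem \ref{th:main}\,(1). The lattice
$\Lambda=A_6\cap v_\ba^\perp$ consists of the vectors of $A_6\subset\ZZ^7$
orthogonal to $(0,1,2,3,4,5,8)$. It contains the orthogonal vectors
$$
y_1=(1,0,-1,2,-3,0,1),\qquad y_2=(-1,0,1,0,-1,2,-1),
$$
with $Q(y_1)=8$ and $Q(y_2)=4$. For $z\in\Lambda$ the numbers $(z,y_1)/4$ and
$(z,y_2)/2$ are integers of the same parity, and $y_1\equiv y_2\bmod2$. So the
product $g$ of the reflections in $y_1$ and $y_2$ preserves $\Lambda$.

The element $g$ acts trivially on the $19$-part of
$\Lambda^\vee/\Lambda\cong\ZZ/304$. It does not act trivially on the whole group,
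since $v_\ba$ has trivial stabiliser in $\Orth(A_6)$. Hence $g$ and the
Atkin--Lehner involution $V_8$ glue to an element of $\SO^+(M)$. By Lemma
\ref{lem:bd}\,(2) the character $\nu$ of this element is $\chi(8)\chi(4)=1$. Thus
$F_\ba|V_8=F_\ba$, and $V_8$ and $\Gamma_{152}^+$ generate $\Gamma_{152}^*$.
\end{proof}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{An} A. N. Andrianov, \textit{Euler products corresponding to Siegel modular
forms of genus $2$.} Russian Math. Surveys \textbf{29:3} (1974), 45--116.

\bibitem{ALRTV} E. Assaf, W. Ladd, G. Rama, G. Tornar\'ia, J. Voight, \textit{A
database of paramodular forms from quinary orthogonal modular forms.}
arXiv:2308.09824.

\bibitem{Boe} S. B\"ocherer, \textit{\"Uber gewisse Siegelsche Modulformen zweiten
Grades.} Math. Ann. \textbf{261} (1982), 23--41.

\bibitem{Bo} R. E. Borcherds, \textit{Automorphic forms on $\Orth_{s+2,2}(\RR)$ and
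infinite products.} Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{Br} H. Braun, \textit{Zur Theorie der hermitischen Formen.} Abh. Math. Sem.
Univ. Hamburg \textbf{14} (1941), 61--150.

\bibitem{CU} L. Clozel, E. Ullmo, \textit{\'Equidistribution de sous-vari\'et\'es
sp\'eciales.} Ann. of Math. \textbf{161} (2005), 1571--1588.

\bibitem{DPRT} N. Dummigan, A. Pacetti, G. Rama, G. Tornar\'ia, \textit{Quinary forms
and paramodular forms.} arXiv:2112.03797.

\bibitem{Fu} M. Furusawa, \textit{On $L$-functions for
$\mathrm{GSp}(4)\times\GL(2)$ and their special values.} J. Reine Angew. Math.
\textbf{438} (1993), 187--218.

\bibitem{GH} V. Gritsenko, K. Hulek, \textit{Minimal Siegel modular threefolds.}
Math. Proc. Cambridge Philos. Soc. \textbf{123} (1998), 461--485.

\bibitem{GPY} V. Gritsenko, C. Poor, D. S. Yuen, \textit{Antisymmetric paramodular
forms of weights $2$ and $3$.} arXiv:1609.04146.

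\bibitem{GW} V. Gritsenko, H. Wang, \textit{Antisymmetric paramodular forms of weight
$3$.} arXiv:1906.09869.

\bibitem{Gr} B. H. Gross, \textit{Heights and the special values of $L$-series.} CMS
Conf. Proc. \textbf{7} (1987), 115--187.

\bibitem{Ib} T. Ibukiyama, \textit{Dimensions of paramodular forms and compact twist
modular forms with involutions.} arXiv:2208.13578.

\bibitem{Ik} T. Ikeda, \textit{Pullback of the lifting of elliptic cusp forms and
Miyawaki's conjecture.} Duke Math. J. \textbf{131} (2006), 469--497.

\bibitem{KR} S. Kudla, S. Rallis, \textit{On the Weil--Siegel formula.} J. Reine
Angew. Math. \textbf{387} (1988), 1--68.

\bibitem{Ma} J. Marzec, \textit{Non-vanishing of fundamental Fourier coefficients of
paramodular forms.} J. Number Theory \textbf{182} (2018), 311--324.

\bibitem{MW} C. M{\oe}glin, J.-L. Waldspurger, \textit{Spectral decomposition and
Eisenstein series.} Cambridge Tracts in Math. \textbf{113}, Cambridge Univ. Press,
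1995.

\bibitem{MS} M. K.-H. M\"uller, N. R. Scheithauer, \textit{Eisenstein series for
orthogonal groups and Kneser neighbours.} arXiv:2610.26697.

\bibitem{PY} C. Poor, D. S. Yuen, \textit{Paramodular cusp forms.} Math. Comp.
\textbf{84} (2015), 1401--1438.

\bibitem{RS} B. Roberts, R. Schmidt, \textit{Local newforms for $\mathrm{GSp}(4)$.}
Lecture Notes in Math. \textbf{1918}, Springer, 2007.

\bibitem{Sa} A. Saha, \textit{Siegel cusp forms of degree $2$ are determined by their
fundamental Fourier coefficients.} Math. Ann. \textbf{355} (2013), 363--380.

\bibitem{Sch} N. R. Scheithauer, \textit{On the classification of automorphic products
and generalized Kac--Moody algebras.} Invent. Math. \textbf{164} (2006), 641--678.

\bibitem{Schi} A. Schiemann, \textit{Classification of Hermitian forms with the
neighbour method.} J. Symbolic Comput. \textbf{26} (1998), 487--508.

\bibitem{Schm1} R. Schmidt, \textit{Packet structure and paramodular forms.} Trans.
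Amer. Math. Soc. \textbf{370} (2018), 3085--3112.

\bibitem{Schm2} R. Schmidt, \textit{Paramodular forms in CAP representations of
$\mathrm{GSp}(4)$.} Acta Arith. \textbf{194} (2020), 319--340.

\bibitem{Su} T. Sugano, \textit{On holomorphic cusp forms on quaternion unitary groups
of degree $2$.} J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1985), 521--568.

\bibitem{SWW} K. Sun, H. Wang, B. Williams, \textit{Hyperbolization of affine Lie
algebras.} arXiv:2312.03234.

\bibitem{Ze} A. V. Zelevinsky, \textit{Induced representations of reductive $p$-adic
groups. II.} Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
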